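\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Alg}{\mathbb A}
\newcommand{\Hecke}{\mathcal H}
\newcommand{\eS}{\widehat S}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\bu}{\mathbf u}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Demazure operators and the Katalan formula for $K$-$k$-Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blasiak, Morse, and Seelinger that the
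$K$-$k$-Schur functions are Katalan functions. We apply a product of affine Demazure
operators to $1$ and evaluate the result in two ways. A divided difference identity,
used once for each row of the indexing partition, gives the raising operator formula.
Polynomial interpolation gives the Pieri rule. No straightening laws or core
combinatorics are needed. The same computation proves the theorem of Ikeda, Iwao, and
Naito on closed $k$-Schur Katalan functions.
\end{abstract}

\maketitle

\section{Introduction}

The ring $\Lambda_{(k)}=\Z[h_1,\dots,h_k]$ is a model for both the homology and the
$K$-homology of the affine Grassmannian of ${\rm SL}_{k+1}$. Its Schubert basis consists
of the $k$-Schur functions in the first case \cite{Lam} and of the $K$-$k$-Schur functions
$g^{(k)}_\lambda$ in the second \cite{LSS,Mo}. The $g_\lambda^{(k)}$ are determined by a
Pieri rule, which computes them only recursively. Following the identification of
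$k$-Schur functions with Catalan functions \cite{BMPS}, Blasiak, Morse, and Seelinger
\cite[Theorem~2.6]{BMS} expressed $g_\lambda^{(k)}$ by raising operators, as a
\emph{Katalan function}. With $H(u)=\sum_{m\ge0}h_mu^m$, their theorem says that
\begin{equation}\label{e:intro}
g_\lambda^{(k)}=[u_1^{\lambda_1}\cdots u_\ell^{\lambda_\ell}]\;
\prod_{i=1}^{\ell}H(u_i)\,
\frac{\prod_{j=1}^{k-\lambda_i}(1-u_{i+j}/u_i)}{\prod_{j=1}^{k+1-\lambda_i}(1-u_{i+j})},
\qquad\text{where $u_j=0$ for $j>\ell$.}
\end{equation}
It led them to shift invariance and positive branching. More recently, Bai and Guo
\cite{BG} used it to prove that $g_\lambda^{(k)}$ is $k$-Schur positive.

The proof in \cite[\S\S3--5]{BMS} multiplies the right side of \eqref{e:intro} by
$g_{1^r}$ and straightens the product. This takes a series of mirror and diagonal removal
lemmas, followed by a translation between bounce paths of root ideals and $(k+1)$-cores.
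We know of no other proof. The work of Ikeda, Iwao, and Naito \cite{IIN} and of Fang, Gao,
and Guo \cite{FGG} on a companion formula builds on this one.

Our proof never multiplies or straightens a Katalan function. Instead of setting
$u_{\ell+1},u_{\ell+2},\dots$ to zero in \eqref{e:intro}, we keep them as variables and let
the affine $0$-Hecke algebra act on them. Adding a row to $\lambda$ then amounts to a
rotation of the variables followed by one iterated divided difference. Hence the right
side of \eqref{e:intro} is the constant term of $T_{w_\lambda}(1)$, for a product
$T_{w_\lambda}$ of Demazure operators (Section~\ref{s:row}). These constant terms obey the
Pieri rule because a polynomial of degree $k$ built from the operators agrees with $H$ at
$k+1$ points (Section~\ref{s:pieri}). The only facts about affine Schubert calculus that
we quote for \eqref{e:intro} are the defining Pieri rule and the standard reduced word
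for $w_\lambda$.

Several ingredients have earlier sources. The operators are those of Ikeda, Shimozono,
and Yamaguchi \cite{ISY}, who credit Peterson for the homological version of the action;
see also \cite[Remark~6.7]{LLS}. Theorem~\ref{t:schubert} is due to them, and is obtained
in \cite{ISY} through the $K$-theoretic Peterson algebra. We prove it directly, so that
our argument does not rest on that theory. The expansion \eqref{e:billey} is a special
case of the $K$-theoretic form of the formula of Andersen--Jantzen--Soergel and Billey
\cite{AJS,Bil}. Such expansions of translations were applied to equivariant Pieri rules
by Lam and Shimozono \cite{LS} and, together with interpolation, by Brahma \cite{Bra}.
Lemma~\ref{l:row} is the classical Gysin formula for a projective bundle, and iterating
it is a familiar route to coefficient formulas; see, for instance, \cite{DP}. Demazure
operators and a rotation also describe Catalan functions in \cite{BMP}, where they act on
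the variables of the symmetric functions themselves. The step we believe to be new is
Proposition~\ref{p:rows}, which connects the operators of \cite{ISY} to the root ideals
of \cite{BMS}.

\section{Main results}\label{s:main}

Let $\Lambda=\Z[h_1,h_2,\dots]$ be the ring of symmetric functions, with $h_0=1$. Fix
$k\ge1$ and put $n=k+1$. Let $\Par^k$ be the set of partitions with parts at most $k$, and
let $\Par^k_\ell$ be the set of $\lambda\in\Z^\ell$ with
$k\ge\lambda_1\ge\dots\ge\lambda_\ell\ge0$. We write $[\bu^\gamma]$ for the coefficient of
$u_1^{\gamma_1}\cdots u_\ell^{\gamma_\ell}$.

\subsection{Katalan functions as coefficients}

Set $k^{(r)}_m=[u^m]\,H(u)(1-u)^{-r}$, and for $\gamma\in\Z^\ell$ set
$g_\gamma=\det\big(k^{(i-1)}_{\gamma_i+j-i}\big)_{1\le i,j\le\ell}$. A \emph{root ideal} is
a subset of $\Delta^+=\{(i,j):1\le i<j\le\ell\}$ that is closed under decreasing $i$ and
increasing $j$.

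\begin{defn}[\cite{BMS}]
The \emph{Katalan function} of root ideals $\Psi,\mathcal L$ and a weight
$\gamma\in\Z^\ell$ is
\[
K(\Psi;\mathcal L;\gamma)=\prod_{(i,j)\in\mathcal L}(1-L_j)
\prod_{(i,j)\in\Psi}(1-R_{ij})^{-1}\,g_\gamma .
\]
Here the product is expanded as a power series, and then $R_{ij}$ adds
$\epsilon_i-\epsilon_j$ to the subscript of $g$, while $L_j$ subtracts $\epsilon_j$.
\end{defn}

\begin{prop}\label{p:coeff}
We have
\begin{equation}\label{e:coeff}
K(\Psi;\mathcal L;\gamma)=[\bu^\gamma]\ \prod_{i=1}^\ell H(u_i)
\prod_{(i,j)\in\Delta^+\setminus\Psi}(1-u_j/u_i)
\prod_{(i,j)\in\Delta^+\setminus\mathcal L}(1-u_j)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
Work in $\Lambda[[u_1,u_2/u_1,\dots,u_\ell/u_{\ell-1}]]$. The $(i,j)$ entry of the matrix
defining $g_\gamma$ is the coefficient of $u_i^{\gamma_i}$ in
$u_i^{i-j}H(u_i)(1-u_i)^{1-i}$, and $\det(u_i^{i-j})=\prod_{i<j}(1-u_j/u_i)$ by
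Vandermonde. So for every $\gamma\in\Z^\ell$,
\[
g_\gamma=[\bu^\gamma]\ \prod_{i=1}^\ell H(u_i)\prod_{(i,j)\in\Delta^+}\frac{1-u_j/u_i}{1-u_j}.
\]
Applying $R_{ij}$ or $L_j$ to the subscript multiplies this series by $u_j/u_i$ or by
$u_j$, respectively.
\end{proof}

\subsection{The Katalan formula for $K$-$k$-Schur functions}

For $\lambda\in\Par_\ell^k$ and $m\ge k$, let
$\Delta^m(\lambda)=\{(i,j)\in\Delta^+: j>i+m-\lambda_i\}$. The \emph{$k$-Schur Katalan
function} is
\[
\g^{(k)}_\lambda=K(\Delta^k(\lambda);\Delta^{k+1}(\lambda);\lambda).
\]
By Proposition~\ref{p:coeff}, it is the right side of \eqref{e:intro}.

Let $\eS_n$ be the affine symmetric group, with Coxeter generators $s_i$ for
$i\in\Z/n\Z$. Let $\eS^0_n$ be the set of minimal length representatives for
$\eS_n/\langle s_1,\dots,s_k\rangle$. By \cite[\S8.2]{LM}, a bijection $\Par^k\to\eS_n^0$
is given by
\begin{equation}\label{e:word}
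\lambda\mapsto w_\lambda=(s_{\lambda_\ell-\ell}\cdots s_{1-\ell})\cdots
(s_{\lambda_2-2}\cdots s_{-1})(s_{\lambda_1-1}\cdots s_0),
\end{equation}
and this word is reduced. Parts equal to zero contribute empty factors.

The \emph{$0$-Hecke algebra} $\Hecke$ is generated over $\Z$ by elements $T_i$,
$i\in\Z/n\Z$, subject to $T_i^2=-T_i$ and the braid and commutation relations of $\eS_n$.
It has a basis $\{T_w\}_{w\in\eS_n}$, where $T_w$ is the product along any reduced word
for $w$. Given a proper subset $A\subsetneq\Z/n\Z$, choose $i\notin A$ and let $T_A$ be the
product of the $T_j$, $j\in A$, taken in the order $i-1,i-2,\dots,i-k$. This does not
depend on $i$, because distinct runs of consecutive residues in $A$ commute. The $T_A$ are
exactly the $T_u$ with $u$ \emph{cyclically decreasing}.

The $K$-$k$-Schur function $g_\lambda^{(k)}=g^{(k)}_{w_\lambda}$ is the image in
$\Lambda_{(k)}$ of the $K$-homology Schubert class indexed by $w_\lambda$. We use only the
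following characterization, which is often taken as the definition.

\begin{thm}[{\cite[(6.1), Corollaries 7.6 and 7.18, Theorem 7.17]{LSS}; see also \cite{Mo}}]
\label{t:LSS}
The $g^{(k)}_w$, $w\in\eS_n^0$, form a $\Z$-basis of $\Lambda_{(k)}$, and
$g^{(k)}_{\rm id}=1$. Let $\Gamma\colon\Hecke\to\Lambda_{(k)}$ be the linear map sending
$T_w$ to $g_w^{(k)}$ if $w\in\eS_n^0$, and to $0$ otherwise. Then for $v\in\eS_n^0$ and
$1\le r\le k$,
\begin{equation}\label{e:pieri}
h_r\,g^{(k)}_v=\sum_{|A|=r}\Gamma(T_AT_v).
\end{equation}
\end{thm}

Each $T_AT_v$ equals $(-1)^{r+\ell(v)-\ell(w)}T_w$ for some $w$, so \eqref{e:pieri} is the
usual signed Pieri rule. Theorems~\ref{t:katalan} and~\ref{t:schubert} below identify
$\g_\lambda^{(k)}$ and $g_\lambda^{(k)}$ with the same constant term, and so together they
prove the main theorem.

\begin{thm}[{\cite[Theorem 2.6]{BMS}}]\label{t:main}
For all $k\ge1$, $\ell\ge0$, and $\lambda\in\Par^k_\ell$, we have
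$\g^{(k)}_\lambda=g^{(k)}_\lambda$.
\end{thm}

\subsection{Shift invariance and branching}

For completeness we include the two principal consequences, deduced essentially as in
\cite{BMS}. For $\ell\ge1$ put
$G_{1^\ell}=\sum_{a\ge\ell}(-1)^{a-\ell}\binom{a-1}{\ell-1}e_a$. Write $f^\perp$ for the
adjoint of multiplication by $f$ under the Hall pairing.

\begin{cor}\label{c:shift}
For $\lambda\in\Par^k_\ell$, we have
$G_{1^\ell}^\perp\,g^{(k+1)}_{\lambda+1^\ell}=g^{(k)}_\lambda$.
\end{cor}

\begin{proof}
The operator $\sum_at^ae_a^\perp$ is a ring homomorphism taking $H(u)$ to $(1+tu)H(u)$.
Thus $e_a^\perp$ multiplies the series in \eqref{e:coeff} by $e_a(u_1,\dots,u_\ell)$. This
factor is $0$ for $a>\ell$, and for $a=\ell$ it replaces $\gamma$ by $\gamma-1^\ell$. Now
use $\Delta^{m+1}(\lambda+1^\ell)=\Delta^m(\lambda)$ and Theorem~\ref{t:main}.
\end{proof}

\begin{cor}\label{c:branch}
For $\lambda\in\Par^k$, the coefficients in
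$g^{(k)}_\lambda=\sum_\mu a_{\lambda\mu}\,g^{(k+1)}_\mu$ satisfy
$(-1)^{|\lambda|-|\mu|}a_{\lambda\mu}\ge0$.
\end{cor}

\begin{proof}
Let $\{G_\mu^{(k+1)}\}$ be dual to $\{g_\mu^{(k+1)}\}$ in the graded completion of
$\Lambda/(m_\nu:\nu_1>k+1)$. These are the $K$-cohomology Schubert classes \cite{LSS}.
Baldwin and Kumar \cite{BK} proved that the coefficient of $G^{(k+1)}_\gamma$ in
$G^{(k+1)}_\nu G^{(k+1)}_\mu$ lies in $(-1)^{|\gamma|-|\nu|-|\mu|}\Z_{\ge0}$. Choose
$\ell\ge1$ with $\lambda\in\Par^k_\ell$. We check in the Appendix that
$G^{(k+1)}_{1^\ell}=G_{1^\ell}$. Hence Corollary~\ref{c:shift} gives
\[
a_{\lambda\mu}=\big\langle g^{(k+1)}_{\lambda+1^\ell},\,
G^{(k+1)}_{1^\ell}G^{(k+1)}_\mu\big\rangle,
\]
which is such a coefficient, with $\gamma=\lambda+1^\ell$ and $\nu=1^\ell$.
\end{proof}

\subsection{Closed $k$-Schur Katalan functions}

Let $\tg_\lambda^{(k)}=K(\Delta^k(\lambda);\Delta^k(\lambda);\lambda)$, and let $\sigma$ be
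the ring automorphism of $\Lambda$ taking $H(u)$ to $H(u)/(1-u)$. The next result was
conjectured in \cite{BMS} and proved in \cite{IIN}. We obtain it in \S\ref{ss:closed} by
changing one factor in the proof of Theorem~\ref{t:main}.

\begin{thm}[\cite{IIN}]\label{t:closed}
For $\lambda\in\Par^k_\ell$, we have
$\sigma(\tg^{(k)}_\lambda)=\sum_{\mu}g^{(k)}_\mu$, where the sum is over $\mu\in\Par^k$
with $w_\mu\le w_\lambda$ in Bruhat order.
\end{thm}

\section{Basic properties of the Demazure operators}\label{s:ops}

Let $\Alg=\Lambda[[b_1,\dots,b_n]]$, with subscripts of $b$ read modulo $n$, and let
$\ev\colon\Alg\to\Lambda$ set every $b_i$ to $0$. Elements of $\Alg$ act on $\Alg$ by
multiplication. Juxtaposition of operators means composition, and $X(f)$ is the value of
the operator $X$ on $f$. For $1\le i\le k$, let $s_i$ exchange $b_i$ and $b_{i+1}$, and
define
\[
\partial_i=\frac{1}{b_i-b_{i+1}}(1-s_i),\qquad T_i=(1-b_i)\,\partial_i,\qquad
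\pi(f)=H(b_1)\,f(b_2,\dots,b_n,b_1).
\]
The operator $\pi$ is invertible, conjugation by $\pi$ takes $b_i$ to $b_{i+1}$, and
$\ev\circ\pi^{\pm1}=\ev$ because $H(0)=1$.

For $1\le i<k$, the exchange $s_{i+1}$ fixes $H(b_1)$, so $\pi s_i\pi^{-1}=s_{i+1}$ and
$\pi T_i\pi^{-1}=T_{i+1}$. Also $\pi^n$ is multiplication by $H(b_1)\cdots H(b_n)$, which
commutes with $s_1$ and $T_1$. We may therefore extend the definitions to all
$i\in\Z/n\Z$ by
\[
s_i=\pi^{i-1}s_1\pi^{1-i},\qquad T_i=\pi^{i-1}T_1\pi^{1-i}.
\]

\begin{lem}\label{l:basic}
The operators $T_i$ define an action of $\Hecke$ on $\Alg$. Moreover, for every
$i\in\Z/n\Z$:
\begin{enumerate}
\item[(a)] conjugating an element of $\Alg$ by $s_i$ exchanges $b_i$ and $b_{i+1}$;
\item[(b)] $s_i=1+\dfrac{b_{i+1}-b_i}{1-b_i}\,T_i$;
\item[(c)] $s_{i-1}s_{i-2}\cdots s_{i-k}=H(b_i)\,\pi^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Conjugation by $\pi$ raises all indices by one, so (a)--(c) need only be checked for one
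value of $i$. Parts (a) and (b) are immediate for $i=1$. For (c), take $i=n$. The
substitution $s_k\cdots s_1$ sends each $b_j$ to $b_{j-1}$, so
$s_k\cdots s_1\pi=H(b_n)$.

In the same way, each defining relation of $\Hecke$ can be conjugated to one that avoids
$T_0$. (When $n=2$ there are only the quadratic relations.) These are the classical
relations among Demazure operators. Indeed, the $\partial_i$ satisfy the braid and
commutation relations, $\partial_i^2=0$, and
\begin{equation}\label{e:leibniz}
\partial_i\circ(1-b_i)=(1-b_{i+1})\partial_i-1,\qquad
\partial_i\circ(1-b_{i+1})=(1-b_i)\partial_i+1.
\end{equation}
It follows that $T_i^2=-T_i$, that $T_iT_j=T_jT_i$ for $|i-j|>1$, and that $T_1T_2T_1$ and
$T_2T_1T_2$ both equal $(1-b_1)^2(1-b_2)\partial_1\partial_2\partial_1$.
\end{proof}

\section{The row lemma and raising operators}\label{s:row}

Let $J\subset\Alg$ be the ideal generated by $e_d(b_1,\dots,b_n)$ for $1\le d\le n$, and
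write $\equiv$ for congruence modulo $J$. The generators commute with $\pi$ and with
$\partial_1,\dots,\partial_k$, so these operators preserve $J$. Also $\ev(J)=0$. Put
$P(u)=\prod_{j=1}^n(1-b_j/u)$. All coefficients of $P(u)-1$ lie in $J$, and in particular
\begin{equation}\label{e:one}
(1-b_1)(1-b_2)\cdots(1-b_n)\equiv1.
\end{equation}

\begin{lem}[Row Lemma]\label{l:row}
Let $0\le r\le k$, and let $Y(u)\in\Alg[[u]]$ have coefficients symmetric in
$b_1,\dots,b_{r+1}$. Then
\[
\partial_r\cdots\partial_1\big(Y(b_1)\big)\equiv[u^r]\ Y(u)\prod_{j=r+2}^n(1-b_j/u).
\]
\end{lem}

\begin{proof}
Since $\partial_j$ sends $(1-tb_j)^{-1}$ to $t(1-tb_j)^{-1}(1-tb_{j+1})^{-1}$, the operator
$\partial_r\cdots\partial_1$ sends $b_1^m$ to $h_{m-r}(b_1,\dots,b_{r+1})$. It commutes
with the coefficients of $Y$. So the left side equals $[u^r]Z$, where
\[
Z=Y(u)\prod_{j=1}^{r+1}(1-b_j/u)^{-1}\in\Lambda((u))[[b_1,\dots,b_n]].
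\]
The right side is
$[u^r]\,P(u)Z=\sum_{d=0}^n(-1)^de_d(b_1,\dots,b_n)\,[u^{r+d}]Z\equiv[u^r]Z$.
\end{proof}

We now restore the variables that were set to zero in \eqref{e:intro}. For $0\le r\le k$
and $\lambda\in\Par^k_\ell$, define
\begin{align*}
W_r(u;y_1,y_2,\dots)&=H(u)\,\frac{\prod_{j=1}^{k-r}(1-y_j/u)}{\prod_{j=1}^{k+1-r}(1-y_j)},\\
F_\lambda(u_{\ell+1},u_{\ell+2},\dots)&=[u_1^{\lambda_1}\cdots u_\ell^{\lambda_\ell}]\
\prod_{i=1}^\ell W_{\lambda_i}(u_i;u_{i+1},u_{i+2},\dots),
\end{align*}
with $F_\varnothing=1$. The $i$-th factor involves no variable beyond $u_{i+n-\lambda_i}$,
and $i+n-\lambda_i\le\ell+n-\lambda_\ell$. Hence $F_\lambda$ is a power series over
$\Lambda$ in its first $n-\lambda_\ell$ arguments only. Its constant term is
$\g_\lambda^{(k)}$. Separating off the last factor gives, for
$(\lambda,r)\in\Par^k_{\ell+1}$,
\begin{equation}\label{e:rec}
F_{(\lambda,r)}(y_1,y_2,\dots)=[u^r]\ W_r(u;y_1,y_2,\dots)\,F_\lambda(u,y_1,y_2,\dots).
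\end{equation}
The next proposition realizes this recursion by the operator $B_r=T_r\cdots T_1\pi$, where
$B_0=\pi$.

\begin{prop}\label{p:rows}
For $\lambda\in\Par^k_\ell$, we have
$B_{\lambda_\ell}\cdots B_{\lambda_1}(1)\equiv F_\lambda(b_n,b_{n-1},\dots,b_1)$.
\end{prop}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Assume the claim for
$\lambda$, and let $(\lambda,r)\in\Par^k_{\ell+1}$. Then $F_\lambda$ depends only on its
first $n-r$ arguments, so
\[
\pi\big(F_\lambda(b_n,\dots,b_{r+1})\big)=Y(b_1),\qquad\text{where }
Y(u)=H(u)\,F_\lambda(u,b_n,\dots,b_{r+2}).
\]
The coefficients of $Y$ do not involve $b_1,\dots,b_{r+1}$, so Lemma~\ref{l:row} applies.
Since $1-b_j$ commutes with $\partial_{j+1},\dots,\partial_r$, we have
\[
T_r\cdots T_1=(1-b_1)\cdots(1-b_r)\,\partial_r\cdots\partial_1 .
\]
By \eqref{e:one}, the prefactor is congruent to $\prod_{j=r+1}^n(1-b_j)^{-1}$. Therefore
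\[
B_r\big(F_\lambda(b_n,\dots,b_{r+1})\big)\equiv
[u^r]\ H(u)\,\frac{\prod_{j=r+2}^n(1-b_j/u)}{\prod_{j=r+1}^n(1-b_j)}\,
F_\lambda(u,b_n,\dots,b_{r+2}).
\]
This is the right side of \eqref{e:rec} at $y_j=b_{n+1-j}$. As $B_r$ preserves $J$, the
claim follows for $(\lambda,r)$.
\end{proof}

\begin{thm}\label{t:katalan}
For $\lambda\in\Par^k_\ell$, we have $\g_\lambda^{(k)}=\ev\big(T_{w_\lambda}(1)\big)$.
\end{thm}

\begin{proof}
The $i$-th factor from the right in \eqref{e:word} acts by
\[
T_{\lambda_i-i}\cdots T_{1-i}=\pi^{-i}\,T_{\lambda_i}\cdots T_1\,\pi^{i}
=\pi^{-i}B_{\lambda_i}\pi^{i-1}.
\]
The product telescopes to $T_{w_\lambda}=\pi^{-\ell}B_{\lambda_\ell}\cdots B_{\lambda_1}$.
Apply this to $1$ and take constant terms, using Proposition~\ref{p:rows},
$\ev\circ\pi^{-1}=\ev$, and $\ev(J)=0$.
\end{proof}

\begin{example}
Let $k=2$. Modulo $J$ we have $b_1+b_2\equiv-b_3$ and $h_m(b_1,b_2)\equiv0$ for $m\ge2$.
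Thus
\[
B_1(1)=(1-b_1)\sum_{m\ge0}h_{m+1}\cdot h_m(b_1,b_2)
\equiv\frac{h_1-h_2b_3}{(1-b_3)(1-b_2)}=F_{(1)}(b_3,b_2).
\]
By \eqref{e:rec}, $\g^{(2)}_{11}=[u]\,H(u)(h_1-h_2u)/(1-u)=h_1^2+h_1-h_2$. This agrees with
the Pieri rule, which reads $h_1g_1^{(2)}=g^{(2)}_{2}+g^{(2)}_{11}-g^{(2)}_{1}$.
\end{example}

\begin{rmk}
The series $T_{w_\lambda}(1)$ is the $K$-theoretic double $k$-Schur function of
\cite{ISY}, where an equivariant Katalan formula is posed as a problem. The proof above
supplies one. Its two congruences become equalities once the factors $1/P(u)$ and $P(1)$
are retained, and series symmetric in $b_1,\dots,b_n$ commute with each $B_r$. So the same
induction gives
\[
\pi^\ell T_{w_\lambda}(1)=[\bu^\lambda]\ \prod_{i=1}^\ell\frac{P(1)}{P(u_i)}\,
W_{\lambda_i}(u_i;u_{i+1},u_{i+2},\dots),\qquad u_{\ell+j}=b_{n+1-j},
\]
with $1/P(u_i)$ expanded as a power series in $b_1,\dots,b_n$.
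\end{rmk}

\section{Horizontal Pieri rule}\label{s:pieri}

\subsection{Multiplication by $h_r$ via interpolation}

\begin{prop}\label{p:pieri}
For $f\in\Alg$ and $1\le r\le k$, we have
$h_r\ev(f)=\sum_{|A|=r}\ev\big(T_A(f)\big)$.
\end{prop}

\begin{proof}
Fix $i\in\Z/n\Z$, and set $c_m=s_{i-1}s_{i-2}\cdots s_{i-m}$ for $0\le m\le k$. Let $m<k$
and $j=i-m-1$. By Lemma~\ref{l:basic}(a), conjugation by $c_m$ fixes $b_j$ and takes
$b_{j+1}$ to $b_i$. So Lemma~\ref{l:basic}(b) gives
\[
c_{m+1}=c_ms_j=c_m+\frac{b_i-b_j}{1-b_j}\,c_mT_j .
\]
Iterating from $c_0=1$ and using Lemma~\ref{l:basic}(c), we obtain
\begin{equation}\label{e:billey}
H(b_i)\,\pi^{-1}=c_k=\sum_{A\not\ni i}\Big(\prod_{j\in A}\frac{b_i-b_j}{1-b_j}\Big)T_A .
\end{equation}
Now consider the series
\[
Q(x)=H(x)\,\pi^{-1}(f)-\sum_{A\subsetneq\Z/n\Z}
\Big(\prod_{j\in A}\frac{x-b_j}{1-b_j}\Big)T_A(f)\ \in\ \Alg[[x]].
\]
At $x=b_i$, the terms with $i\in A$ vanish and the others cancel by \eqref{e:billey}.
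Thus $Q$ vanishes at the distinct elements $b_1,\dots,b_n$ of the domain $\Alg$, and so it
is divisible by $(x-b_1)\cdots(x-b_n)$. Applying $\ev$ shows that $x^n$ divides
\[
H(x)\ev(f)-\sum_{A\subsetneq\Z/n\Z}x^{|A|}\ev\big(T_A(f)\big).
\]
Take the coefficient of $x^r$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{t:schubert}
For all $X\in\Hecke$, we have $\ev(X(1))=\Gamma(X)$. In particular,
$g^{(k)}_\lambda=\ev\big(T_{w_\lambda}(1)\big)$.
\end{thm}

\begin{proof}
Define a linear map $\phi\colon\Lambda_{(k)}\to\Lambda$ by $\phi(g^{(k)}_v)=\ev(T_v(1))$
for $v\in\eS_n^0$. If $w\notin\eS_n^0$, then $w$ has a reduced word ending in $s_i$ for
some $1\le i\le k$, and so $T_w(1)=0$. Hence $\phi(\Gamma(X))=\ev(X(1))$ for all
$X\in\Hecke$. By \eqref{e:pieri} and Proposition~\ref{p:pieri} with $f=T_v(1)$,
\[
\phi(h_rg^{(k)}_v)=\sum_{|A|=r}\ev\big(T_AT_v(1)\big)=h_r\,\phi(g_v^{(k)})
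\qquad(1\le r\le k).
\]
So $\phi$ commutes with multiplication by $h_1,\dots,h_k$. Since $\phi(1)=1$, the map
$\phi$ is the inclusion of $\Lambda_{(k)}$ in $\Lambda$.
\end{proof}

Theorems~\ref{t:katalan} and~\ref{t:schubert} give
$\g^{(k)}_\lambda=\ev(T_{w_\lambda}(1))=g^{(k)}_\lambda$, which proves
Theorem~\ref{t:main}.\qed

\subsection{Proof of Theorem~\ref{t:closed}}\label{ss:closed}

Let $D_i=1+T_i$. It is standard that the product $D_w$ of the $D_i$ along a reduced word
for $w$ equals $\sum_{v\le w}T_v$; see \cite[Proposition~2.11]{ISY}. By
Theorem~\ref{t:schubert}, the sum in Theorem~\ref{t:closed} is therefore
$\ev(D_{w_\lambda}(1))$. By \eqref{e:leibniz}, $D_i=\partial_i\circ(1-b_{i+1})$ for
$1\le i\le k$, so
\[
D_r\cdots D_1=\partial_r\cdots\partial_1\circ\prod_{j=2}^{r+1}(1-b_j),
\qquad\text{where}\quad
\prod_{j=2}^{r+1}(1-b_j)\equiv\frac1{1-b_1}\prod_{j=r+2}^n\frac1{1-b_j}.
\]
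Apply Lemma~\ref{l:row} to $Y(u)(1-u)^{-1}\prod_{j=r+2}^n(1-b_j)^{-1}$ in place of $Y(u)$.
The proofs of Proposition~\ref{p:rows} and Theorem~\ref{t:katalan} then go through with
$T_i$ replaced by $D_i$ and $W_r$ replaced by
\[
\frac{H(u)}{1-u}\,\prod_{j=1}^{k-r}\frac{1-y_j/u}{1-y_j}.
\]
The result is
\[
\ev\big(D_{w_\lambda}(1)\big)=[\bu^\lambda]\ \prod_{i=1}^\ell\frac{H(u_i)}{1-u_i}
\prod_{(i,j)\in\Delta^+\setminus\Delta^k(\lambda)}\frac{1-u_j/u_i}{1-u_j},
\]
and this is $\sigma(\tg_\lambda^{(k)})$ by Proposition~\ref{p:coeff}.\qed

\section{Appendix}

Corollary~\ref{c:branch} used the identity $G^{(k)}_{1^\ell}=G_{1^\ell}$ for $k\ge2$. It
plays no part in the proof of Theorem~\ref{t:main}. We verify it by the count given in
\cite[\S6.2]{BMS}.

Let $\mu\in\Par^k$ have $a$ nonzero parts. By duality, the coefficient of $m_\mu$ in
$G^{(k)}_{1^\ell}$ is the coefficient of $g^{(k)}_{1^\ell}$ in $h_\mu$. By
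Proposition~\ref{p:pieri} and Theorem~\ref{t:schubert}, this is the coefficient of
$T_{w_{1^\ell}}$ in the sum of the products $T_{A_1}\cdots T_{A_a}$ with $|A_j|=\mu_j$.

Now $w_{1^\ell}=s_{1-\ell}\cdots s_{-1}s_0$. Since $n\ge3$, no braid or commutation move
applies to any word $T_{1-\ell}^{p_1}\cdots T_0^{p_\ell}$ with all $p_j\ge1$. These are
therefore the only words with product $\pm T_{w_{1^\ell}}$. In such a word, every cyclically
decreasing segment has at most one letter. So the coefficient vanishes unless
$\mu=1^a$. In that case there are $\binom{a-1}{\ell-1}$ words, each with sign
$(-1)^{a-\ell}$. As $m_{1^a}=e_a$, the identity follows.

\begin{thebibliography}{BMPS}

\bibitem[AJS]{AJS} H.~H. Andersen, J.~C. Jantzen, and W.~Soergel,
\emph{Representations of quantum groups at a $p$th root of unity and of semisimple groups
in characteristic $p$: independence of $p$}, Ast\'erisque \textbf{220} (1994).

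\bibitem[BG]{BG} H.~Bai and P.~L. Guo,
\emph{$K$-$k$-Schur functions are $k$-Schur positive}, arXiv:2610.01708.

\bibitem[BK]{BK} S.~Baldwin and S.~Kumar,
\emph{Positivity in $T$-equivariant $K$-theory of flag varieties associated to Kac--Moody
groups II}, Represent. Theory \textbf{21} (2017), 35--60.

\bibitem[Bil]{Bil} S.~Billey,
\emph{Kostant polynomials and the cohomology ring for $G/B$},
Duke Math. J. \textbf{96} (1999), 205--224.

\bibitem[BMP]{BMP} J.~Blasiak, J.~Morse, and A.~Pun,
\emph{Demazure crystals and the Schur positivity of Catalan functions},
Invent. Math. \textbf{236} (2024), 483--547.

\bibitem[BMPS]{BMPS} J.~Blasiak, J.~Morse, A.~Pun, and D.~Summers,
\emph{Catalan functions and $k$-Schur positivity},
J. Amer. Math. Soc. \textbf{32} (2019), 921--963.

\bibitem[BMS]{BMS} J.~Blasiak, J.~Morse, and G.~H. Seelinger,
\emph{$K$-theoretic Catalan functions},
Adv. Math. \textbf{404} (2022), 108421; arXiv:2010.01759.

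\bibitem[Bra]{Bra} K.~Brahma,
\emph{Pieri rules in the torus-equivariant $K$-homology of affine Grassmannians of type
$A$}, arXiv:2611.40579.

\bibitem[DP]{DP} L.~Darondeau and P.~Pragacz,
\emph{Universal Gysin formulas for flag bundles},
Internat. J. Math. \textbf{28} (2017), 1750077.

\bibitem[FGG]{FGG} Y.~Fang, X.~Gao, and L.~Guo,
\emph{Lowering operators on $K$-$k$-Schur functions and a lowering operator formula for
closed $K$-$k$-Schur functions}, arXiv:2502.05618.

\bibitem[IIN]{IIN} T.~Ikeda, S.~Iwao, and S.~Naito,
\emph{Closed $k$-Schur Katalan functions as $K$-homology Schubert representatives of the
affine Grassmannian}, arXiv:2203.14483.

\bibitem[ISY]{ISY} T.~Ikeda, M.~Shimozono, and K.~Yamaguchi,
\emph{Equivariant $K$-homology of affine Grassmannian and $K$-theoretic double $k$-Schur
functions}, arXiv:2408.10956.

\bibitem[Lam]{Lam} T.~Lam,
\emph{Schubert polynomials for the affine Grassmannian},
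J. Amer. Math. Soc. \textbf{21} (2008), 259--281.

\bibitem[LLS]{LLS} T.~Lam, S.~J. Lee, and M.~Shimozono,
\emph{Back stable Schubert calculus}, arXiv:1806.11233.

\bibitem[LSS]{LSS} T.~Lam, A.~Schilling, and M.~Shimozono,
\emph{$K$-theory Schubert calculus of the affine Grassmannian},
Compos. Math. \textbf{146} (2010), 811--852.

\bibitem[LS]{LS} T.~Lam and M.~Shimozono,
\emph{Equivariant Pieri rule for the homology of the affine Grassmannian},
arXiv:1105.5154.

\bibitem[LM]{LM} L.~Lapointe and J.~Morse,
\emph{Tableaux on $k+1$-cores, reduced words for affine permutations, and $k$-Schur
expansions}, J. Combin. Theory Ser. A \textbf{112} (2005), 44--81.

\bibitem[Mo]{Mo} J.~Morse,
\emph{Combinatorics of the $K$-theory of affine Grassmannians},
Adv. Math. \textbf{229} (2012), 2950--2984.

\end{thebibliography}

\end{document}
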